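\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar p}
\newcommand{\DD}{\mathcal D^{1,2}(\RN)}
\newcommand{\dd}{\mathsf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step-#1:}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[The sharp range of compactness]{The sharp range of compactness for mixed local-nonlocal Brezis-Nirenberg problems}
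\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\RN$, $N\ge3$, be a smooth bounded domain, $s\in(0,1)$, $\la>0$ and $2\le p<2^*$. We study bounded sequences of solutions, of arbitrary sign, to
\[
-\Delta u+(-\Delta)^su=\la|u|^{p-2}u+|u|^{p_n-2}u\ \text{ in }\Om,\qquad u=0\ \text{ in }\RN\setminus\Om,
\]
where $p_n\le2^*$ and $p_n\to2^*$. Put $p_0=\max\{2+\frac{4s}{N-2},2^*-1\}$. Bhakta, Biswas and Das showed that such sequences are relatively compact if $p>p_0$, provided $s>\frac12$ when $N=3$, and asked about smaller $p$. We prove that, for all $N$, $s$, $\Om$ and $\la$, compactness holds if $p>p_0$ and fails if $p<p_0$. At $p=p_0$ it fails for small $\la$, and if $N>6-4s$ it holds once $\la$ exceeds a constant depending only on $N$ and $s$. For the critical equation itself and $N>6-4s$, we prove compactness for every $p\ne p_0$ and every $\la>0$, including the linear case $p=2$.
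\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We are concerned with the family of problems
\begin{equation}\tag{$\mathcal P_q$}\label{Pq}
\begin{cases}
Lu:=-\Delta u+(-\Delta)^su=\la|u|^{p-2}u+|u|^{q-2}u&\text{in }\Om,\\
u=0&\text{in }\RN\setminus\Om,
\end{cases}
\end{equation}
for $q$ equal or close to $2^*=\frac{2N}{N-2}$. Throughout, $\Om\subset\RN$ is a smooth bounded domain, $N\ge3$, $s\in(0,1)$, $\la>0$ and $2\le p<q\le2^*$. The operator $(-\Delta)^s$ has Fourier symbol $|\zeta|^{2s}$.

\subsection{Main results}
Solutions are understood weakly in the space $X_0$ of functions in $H^1_0(\Om)$ extended by zero. Its inner product $\langle\cdot,\cdot\rangle$ comes from the norm
\[
\rho(u)^2=\|\nabla u\|_2^2+[u]_s^2,\qquad [u]_s^2=\|(-\Delta)^{s/2}u\|_2^2=\iint_{\R^{2N}}(u(x)-u(y))^2\,d\omega,
\]
where $d\omega=\frac12c_{N,s}|x-y|^{-N-2s}dx\,dy$. We call $\{u_n\}$ \emph{admissible} if it is bounded in $X_0$ and $u_n$ solves $(\mathcal P_{p_n})$, with $p_n\in(p,2^*]$ and $p_n\to2^*$. The property under study is
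\begin{equation}\tag{C}\label{C}
\text{every admissible sequence has a subsequence converging in }X_0.
\end{equation}
The limit then solves $(\mathcal P_{2^*})$, and by Lemma \ref{split} the convergence holds in $C^1(\overline\Om)$. Set
\[
p_s:=2+\frac{4s}{N-2},\qquad p_0:=\max\{p_s,2^*-1\}=\begin{cases}p_s&\text{if }N\ge6-4s,\\2^*-1&\text{if }N\le6-4s.\end{cases}
\]
The main theorem of Bhakta, Biswas and Das \cite[Theorem 1.1]{BBD} states that \eqref{C} holds for $p>p_0$, assuming $s>\frac12$ if $N=3$. They observe that \eqref{C} fails in star-shaped domains for $p=2$ and small $\la$. They ask whether it holds for $p=2$ and large $\la$, and whether it holds for all $p>2$ and all $\la$. Our first theorem removes the restriction on $s$ and answers both questions negatively, in every domain.

\begin{theorem}[Sharp range]\label{T1}
Let $N\ge3$, $s\in(0,1)$ and $\la>0$, and let $\Om$ be any smooth bounded domain.
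\begin{enumerate}[label={\rm(\roman*)}]
\item If $p_0<p<2^*$, then \eqref{C} holds.
\item If $2\le p<p_0$, then \eqref{C} fails.
\end{enumerate}
\end{theorem}

At $p=p_0$ the size of $\la$ can matter. Let $\mathcal Y$ be the set of nonzero solutions $\Psi\in\DD$ of $-\Delta\Psi=|\Psi|^{2^*-2}\Psi$, and let $U\in\mathcal Y$ be the positive Aubin-Talenti bubble. For $N\ge6-4s$ define
\[
\Lambda(\Psi):=\frac{p_s}{2}\,\frac{[\Psi]_s^2}{\|\Psi\|_{p_s}^{p_s}},\qquad \la_U:=\Lambda(U),\qquad \la_*:=\inf_{\mathcal Y}\Lambda,\qquad\la^*:=\sup_{\mathcal Y}\Lambda .
\]
These numbers depend only on $N$ and $s$. Although $\mathcal Y$ contains solutions of arbitrarily large energy, we show in Lemma \ref{entire} that $0<\la_*\le\la_U\le\la^*<\infty$ when $N>6-4s$. Let $\la_1$ be the first eigenvalue of $L$ in $\Om$.

\begin{theorem}[The endpoint]\label{T2}
Let $p=p_0$.
\begin{enumerate}[label={\rm(\roman*)}]
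\item If $N>6-4s$, then \eqref{C} holds for $\la>\la^*$. For nonnegative sequences it holds for $\la>\la_U$.
\item If $N\ge6-4s$ and $\la<\la_U$, then \eqref{C} fails along a sequence of positive solutions.
\item If $N<6-4s$ and $\la<p\,(\la_1/2^*)^{(N-2)/4}$, then \eqref{C} fails.
\end{enumerate}
\end{theorem}

In particular, \emph{\eqref{C} holds for every $\la>0$ if and only if $p>p_0$}. When $N>6-4s$, the failure below $p_0$ is caused entirely by the subcritical approximation.

\begin{theorem}[The critical equation]\label{T3}
Let $N>6-4s$, $2\le p<2^*$ and $\la>0$. If $p=p_0$, assume $\la\notin[\la_*,\la^*]$. Then every set of solutions to $(\mathcal P_{2^*})$ that is bounded in $X_0$ is relatively compact in $C^1(\overline\Om)$.
\end{theorem}

\begin{remark}
We do not decide \eqref{C} in the following cases, all with $p=p_0$: for $N>6-4s$ and $\la\in[\la_U,\la^*]$, and for $N\le6-4s$ and $\la$ at or above the bounds in Theorem \ref{T2}(ii),(iii). We do not know whether $\la^*=\la_U$.
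\end{remark}

\begin{remark}
In \cite[Section 4]{BBD}, following \cite{SZ}, infinitely many sign-changing solutions to $(\mathcal P_{2^*})$ are obtained using only $p>2$ and \eqref{C}. That conclusion therefore extends to $N=3$, $s\le\frac12$, $p>5$, and to $N>6-4s$, $p=p_0$, $\la>\la^*$.
\end{remark}

\subsection{Literature review}
For the local problem of Brezis and Nirenberg \cite{BN} with $p=2$, Devillanova and Solimini \cite{DS} proved the analogue of \eqref{C} when $N\ge7$. By \cite{ABP}, it fails in a ball for $4\le N\le6$ and small $\la$. Compactness of bounded sets of sign-changing solutions has since been studied by, among others, Premoselli and V\'etois \cite{PV} on closed manifolds and Carletti and Premoselli \cite{CP} for polyharmonic operators. Blowing-up solutions shaped like a fixed solution minus a bubble were built on manifolds by Robert and V\'etois \cite{RV}, through a finite-dimensional reduction. We borrow this shape in Subsection \ref{two}.

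For the operator $L$, positive solutions of $(\mathcal P_{2^*})$ were found by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. The closest work to ours is \cite{BBD}, which adapts the method of \cite{DS} by means of the Caffarelli-Silvestre extension. For $\Om=\RN$, $\la=0$, $N\ge5$ and $N>6-4s$, Barrios, Del Pezzo and Quaas \cite{BDQ} constructed radial solutions concentrating at a scale $\mu$ with $\mu^{2-2s}\sim2^*-q$. The same balance lies behind Subsection \ref{one}. Khachnaoui \cite{Kh} studied concentrating positive solutions for $-\Delta+\eps(-\Delta)^s$ with $N=5$, $p=2$ and $\eps,\la\to0$. Like us, he uses the Bianchi-Egnell inequality.

\subsection{Difficulties and Strategies}
\begin{enumerate}
\item The fractional term and the perturbation enter the Pohozaev identity with opposite signs, so Theorem \ref{T3} requires a two-sided estimate. We truncate the nonlinearity at a fixed height and write $u_n=v_n+w_n$, where $v_n$ converges in $C^1(\overline\Om)$. The single number $\|Lw_n\|_1$ then defines a concentration scale, and global Pohozaev identities for $w_n$ give the estimate. This argument needs neither the safe regions of \cite{DS} nor an extension, and it is independent of \cite{BBD}.
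\item At $p=p_s$ the two terms have the same order. They must then be compared on all of $\mathcal Y$, uniformly in the energy.
\item For large $\la$ the ground states can be compact, so blow-up must be found elsewhere. When the fractional term dominates, concentrated bubbles are surrounded by an energy barrier, and we minimize inside it.
\item In the remaining cases we link near a ground state minus a bubble. Ground states may be degenerate and non-isolated. In place of nondegeneracy we use the fact that, under \eqref{C}, they form a compact real analytic set, which carries a fundamental class modulo $2$.
\end{enumerate}

\subsection{Outline and Notation}
Section \ref{prelim} collects the linear tools. Section \ref{compact} proves the compactness statements and Section \ref{fail} the negative ones. Appendix \ref{app} bounds $\Lambda$ on $\mathcal Y$. Our notation is as follows.
\begin{enumerate}[(i)]
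\item $m=\frac{N-2}2$, $\kappa=2-2s$, $\beta=N-mp$ and $\bp=2^*-1$. Thus
\[
p>p_s\iff\beta<\kappa,\qquad p>\bp\iff\beta<m,\qquad N>6-4s\iff\kappa<m.
\]
\item $f_q(t)=\la|t|^{p-2}t+|t|^{q-2}t$, $F_q(t)=\int_0^tf_q$ and $I_q(u)=\frac12\rho(u)^2-\int_\Om F_q(u)$. We drop the index when $q=2^*$.
\item $\chi_k(t)=\max\{-k,\min\{t,k\}\}$.
\item $S$ is the best Sobolev constant and $U_{\mu,\xi}=\mu^{-m}U((\cdot-\xi)/\mu)$, so that $\|\nabla U_{\mu,\xi}\|_2^2=\|U_{\mu,\xi}\|_{2^*}^{2^*}=S^{N/2}$. We put $c_\infty=S^{N/2}/N$ and $b=S^{N/2}/2^*$.
\item $\la_1\le\la_2\le\cdots$ are the eigenvalues of $L$ in $\Om$, and $E_k$ is the span of the first $k$ eigenfunctions. The projection $P_k$ onto $E_k$ is orthogonal in both $L^2$ and $X_0$, and $P_k^\perp=\mathrm{Id}-P_k$.
\item $\nu$ is the outer normal of $\Om$. The positive constants $c,C$ may change from line to line.
\end{enumerate}

\section{Preliminary}\label{prelim}
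\subsection{Known facts}\label{known}
\begin{enumerate}[(a)]
\item Weak solutions in $X_0$ of $Lu=g(u)$, with $|g(t)|\le C(1+|t|^{\bp})$, are bounded \cite[Theorem 1.1]{SVWZ}.
\item The operator $L^{-1}$ is bounded from $L^\infty(\Om)$ to $C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$. If $0\le g\not\equiv0$ is bounded, then $L^{-1}g\ge c\dist(\cdot,\pa\Om)$ in $\Om$. See \cite{AC}. In particular, if $g_n$ is bounded in $L^\infty$ and converges in $L^2$, then $L^{-1}g_n$ converges in $C^1(\overline\Om)$.
\item For $u\in\DD$ with $\|\nabla u\|_2^2=S^{N/2}$, put $D(u):=b-\frac1{2^*}\|u\|_{2^*}^{2^*}\ge0$. By the Bianchi-Egnell inequality \cite{BE}, there are $\mu$, $\xi$ and a sign such that
\begin{equation}\label{BE}
\pm u=U_{\mu,\xi}+\phi,\qquad\|\nabla\phi\|_2^2\le CD(u).
\end{equation}
\item For $0<\sigma<1$ and compactly supported $u\in H^1(\RN)$, the Hardy-Littlewood-Sobolev inequality gives
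\begin{equation}\label{HLS}
[u]_\sigma\le C\|\nabla u\|_r,\qquad\frac1r=\frac12+\frac{1-\sigma}N .
\end{equation}
Here $r>\frac N{N-1}$ exactly when $2-2\sigma<N-2$.
\end{enumerate}
On $X_0$ we have $\|u\|_2\le C[u]_\sigma\le C[u]_{\sigma'}$ for $0<\sigma\le\sigma'<1$, and weak convergence implies convergence in $[\,\cdot\,]_s$. Moreover, given $\eta>0$, for all large $k$
\begin{equation}\label{spec}
\|w\|_2^2\le\eta[w]_s^2\qquad\text{for all }w\in X_0\cap E_k^\perp .
\end{equation}
Otherwise there are $w_k\in E_k^\perp$ with $\|w_k\|_2=1$ and $[w_k]_s\le C$. A subsequence converges in $L^2(\Om)$ to a nonzero function orthogonal to all eigenfunctions, which is impossible.

\subsection{Estimates with $L^1$ data}
The next lemma is a scaled form of the truncation estimates of \cite{B6}.

\begin{lemma}\label{L1}
Let $w\in X_0$ solve $Lw=g\in L^\infty(\Om)$, with $g\not\equiv0$ and $\rho(w)\le C_0$. Define $\mu>0$ by $\mu^m=\|g\|_1$, and let $W=\mu^mw(\mu\,\cdot)$. Then
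\[
\|\nabla W\|_r+\|W\|_t+[W]_\sigma\le C(N,C_0,r,t,\sigma)
\]
whenever $\frac N{N-1}<r\le2$, $\frac N{N-2}<t\le2^*$, $0<\sigma<1$ and $2-2\sigma<N-2$.
\end{lemma}
\begin{proof}
Test the equation with $\chi_k(w)$. The nonlocal term is nonnegative, so $\|\nabla\chi_k(w)\|_2^2\le k\mu^m$ for all $k>0$. Equivalently, $\|\nabla\chi_k(W)\|_2^2\le k$ for all $k>0$. The Sobolev inequality gives $|\{|W|\ge k\}|\le Ck^{-N/(N-2)}$. Taking $k=a^{(N-2)/(N-1)}$, we get
\[
|\{|\nabla W|>a\}|\le ka^{-2}+Ck^{-\frac N{N-2}}\le Ca^{-\frac N{N-1}}\qquad(a>0).
\]
Together with $\|\nabla W\|_2\le C_0$, this bounds $\|\nabla W\|_r$. The other two bounds follow from the Sobolev inequality and \eqref{HLS}.
\end{proof}

\subsection{A Pohozaev identity}
For $Y(x)=x$ the following identity appears in \cite{Bi}, and for the kernel $k_Y$ see \cite{DFW}. We give a proof for $L^2$ data.

\begin{lemma}\label{Poh}
Let $w\in X_0$ solve $Lw=g\in L^2(\Om)$, and let $Y$ be a smooth vector field on $\RN$ with $DY$ bounded. Then $\pa_\nu w\in L^2(\pa\Om)$ and
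\begin{align*}
\int_\Om g\,Y\cdot\nabla w={}&\int_\Om\Big(DY\nabla w\cdot\nabla w-\frac12|\nabla w|^2\dv Y\Big)-\frac12\int_{\pa\Om}(\pa_\nu w)^2\,Y\cdot\nu\\
&-\frac12\iint(w(x)-w(y))^2k_Y(x,y)\,d\omega,
\end{align*}
where $k_Y(x,y)=\dv Y(x)+\dv Y(y)-(N+2s)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}$ is bounded.
\end{lemma}
\begin{proof}
We use the $H^t$ theory of the Dirichlet Laplacian \cite{LM}. If $w\in H^t(\RN)$ with $t\ge1$, then $\Delta w\in H^{\min\{0,t-2s\}}(\Om)$, so $w\in H^{t'}(\Om)$ for all $t'<\min\{2,t+\kappa\}$. For $t'<\frac32$ the zero extension lies in $H^{t'}(\RN)$. After finitely many steps, $w\in H^{3/2+\delta}(\Om)\cap H^{3/2-\delta}(\RN)$ for some $0<\delta<\frac12\min\{1,\kappa\}$.

Thus $Y\cdot\nabla w$ lies in the closure of $C_c^\infty(\Om)$ in $H^{1/2-\delta}(\RN)$, while $\Delta w\in H^{\delta-1/2}(\Om)$ and $(-\Delta)^sw\in H^{\delta-1/2}(\RN)$. We may therefore pair each term of the equation with $Y\cdot\nabla w$.

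For $-\Delta w$ we obtain the first two terms. This is Rellich's identity, extended by density from functions in $C^\infty(\overline\Om)$ vanishing on $\pa\Om$. For $w\in C_c^\infty(\RN)$ the nonlocal pairing equals
\[
\frac12\iint\big(Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y\big)(w(x)-w(y))^2\,d\omega,
\]
and integration by parts gives the last term. Mollification extends this to our $w$.
\end{proof}

\section{Compactness}\label{compact}
\subsection{Splitting of an admissible sequence}
Let $\{u_n\}$ be admissible and put $\eps_n=2^*-p_n$. We pass to subsequences freely. Then $u_n\to u$ weakly in $X_0$ and a.e., where $u$ solves $(\mathcal P_{2^*})$ and hence is bounded. Let $M=\|u\|_\infty+2$ and define
\[
g_n=f_{p_n}-f_{p_n}\circ\chi_M,\qquad G_n(t)=\int_0^tg_n,\qquad v_n=L^{-1}f_{p_n}(\chi_M(u_n)),\qquad w_n=u_n-v_n .
\]
Then $Lw_n=g_n(u_n)$, and $v_n\to u$ in $C^1(\overline\Om)$ by \S\ref{known}(b). Put
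\[
\mu_n^m=\|g_n(u_n)\|_1,\qquad W_n=\mu_n^mw_n(\mu_n\,\cdot),\qquad A_n=\{|u_n|>M\},\qquad\mathcal E_n=\int_{A_n}|u_n|^{p_n}.
\]
When $\mu_n>0$, scaling gives
\begin{equation}\label{scale}
\|w_n\|_t^t=\mu_n^{N-mt}\|W_n\|_t^t,\qquad[w_n]_\sigma^2=\mu_n^{2-2\sigma}[W_n]_\sigma^2 .
\end{equation}

\begin{lemma}\label{split}
Up to a subsequence, either $u_n\to u$ in $C^1(\overline\Om)$, or $0<\mu_n\to0$ and
\begin{equation}\label{lower}
\rho(u_n-u)\ge c,\qquad c\le\mathcal E_n\le C,\qquad c\le\|W_n\|_t\le C\quad\text{for }\bp\le t\le2^* .
\end{equation}
In the second case we say that $\{u_n\}$ blows up.
\end{lemma}
\begin{proof}
If $\mu_n=0$ along a subsequence, then $u_n=v_n$ there and the first case holds. Assume $\mu_n>0$. The functions $g_n(u_n)$ tend to $0$ a.e.\ and are bounded in $L^{2^*/\bp}$, so $\mu_n\to0$.

For large $n$ we have $|v_n|\le M-1$. Hence on $A_n$ we have $|w_n|\ge1$, and $|w_n|$ is comparable to $|u_n|$. It follows that
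\begin{equation}\label{growth}
|g_n(u_n)|\le C|w_n|^{\bp},\qquad0\le G_n(u_n)\le C|w_n|^{2^*}.
\end{equation}
Testing with $w_n$ gives $0<\rho(w_n)^2\le C\mathcal E_n\le C\rho(w_n)^{2^*}$. Thus $\rho(w_n)\ge c$ and $\mathcal E_n\ge c$, which yields the first two claims in \eqref{lower}.

The upper bound for $\|W_n\|_t$ is Lemma \ref{L1}. By \eqref{growth} and \eqref{scale}, $\mu_n^m\le C\mu_n^m\|W_n\|_{\bp}^{\bp}$, so $\|W_n\|_{\bp}\ge c$. Since $W_n$ is bounded in $L^{t_0}$ for $\frac N{N-2}<t_0<\bp$, interpolation gives the lower bound for $t>\bp$.
\end{proof}

\subsection{The balance identity}
In this subsection $\{u_n\}$ blows up. Since $v_n$ is bounded in $C^1(\overline\Om)$, for each fixed $Y$ we have
\begin{equation}\label{repl}
\begin{aligned}
\int_\Om g_n(u_n)\,Y\cdot\nabla w_n&=-\int_\Om G_n(u_n)\dv Y+O(\mu_n^m),\\
\rho(w_n)^2&=\int_\Om g_n(u_n)u_n+O(\mu_n^m).
\end{aligned}
\end{equation}

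\begin{lemma}\label{bdry}
Up to a subsequence, $\int_{\pa\Om}(\pa_\nu w_n)^2\le C(\mu_n^m+\|w_n\|_2^2)$.
\end{lemma}
\begin{proof}
We may assume that the measures $|w_n|^{2^*}dx$ converge weakly. Let $\Sigma$ be the finite set of atoms of the limit with mass at least $\delta_0$, where $\delta_0>0$ is small. Each point outside $\Sigma$ is the centre of a ball $B$ with $\int_B|w_n|^{2^*}\le\delta_0$ for large $n$. For $\eta\in C_c^\infty(B)$, \eqref{growth} and the H\"older and Sobolev inequalities give
\begin{align*}
\rho(\eta w_n)^2&=\langle w_n,\eta^2w_n\rangle+\int|\nabla\eta|^2w_n^2+\iint w_n(x)w_n(y)(\eta(x)-\eta(y))^2d\omega\\
&\le C\delta_0^{2/N}\rho(\eta w_n)^2+C_\eta\|w_n\|_2^2 .
\end{align*}
Fix $\delta_0$ with $C\delta_0^{2/N}\le\frac12$. A finite covering then shows that, for each $r>0$ and large $n$,
\begin{equation}\label{away}
\int_{\{\dist(x,\Sigma)\ge r\}}\big(|\nabla w_n|^2+|w_n|^{2^*}\big)\le C_r\|w_n\|_2^2 .
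\end{equation}

Extend $\nu$ to a smooth compactly supported field and freeze it near the points of $\Sigma$. For small $r$ this produces a smooth $Y$ with $Y\cdot\nu\ge\frac12$ on $\pa\Om$ which is constant on each ball $B_{3r}(x)$, $x\in\Sigma$. Apply Lemma \ref{Poh} with this $Y$. By \eqref{growth}, \eqref{repl} and \eqref{away}, both integrals over $\Om$ are $O(\mu_n^m+\|w_n\|_2^2)$.

In the double integral, pairs with $|x-y|\ge r$ contribute $O(\|w_n\|_2^2)$. If $|x-y|<r$ and $\dist(x,\Sigma)<2r$, then $k_Y(x,y)=0$. The remaining pairs contribute at most $C\int_{\{\dist(x,\Sigma)\ge r\}}|\nabla w_n|^2$, and \eqref{away} applies again.
\end{proof}

\begin{proposition}\label{balance}
Up to a subsequence,
\begin{equation}\label{bal}
(1-s)[w_n]_s^2=\frac{\la\beta}p\int_{A_n}|u_n|^p+\frac{m\eps_n}{p_n}\mathcal E_n+O\big(\mu_n^m+\|w_n\|_2^2\big).
\end{equation}
Moreover, $\int_{A_n}|u_n|^p$ is $O(\mu_n^m)$ if $p\le\bp$, and equals $\mu_n^\beta\|W_n\|_p^p+O(\mu_n^m)$ if $p>\bp$.
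\end{proposition}
\begin{proof}
Take $Y(x)=x$ in Lemma \ref{Poh}, so that $k_Y=N-2s$. By Lemma \ref{bdry} and \eqref{repl},
\[
(1-s)[w_n]_s^2=\int_{A_n}\big(NG_n(u_n)-m\,u_ng_n(u_n)\big)+O\big(\mu_n^m+\|w_n\|_2^2\big).
\]
For $|t|>M$ we have $NG_n(t)-mtg_n(t)=\frac{\la\beta}p|t|^p+\frac{m\eps_n}{p_n}|t|^{p_n}+O(|t|)$. Also $\int_{A_n}|u_n|^{\bp}\le C\|w_n\|_{\bp}^{\bp}\le C\mu_n^m$. This proves \eqref{bal} and the claim for $p\le\bp$.

Let $p>\bp$. On $A_n$ we have $\big||u_n|^p-|w_n|^p\big|\le C|w_n|^{p-1}\le C|w_n|^{\bp}$. Off $A_n$ we have $|w_n|\le2M$, so $|w_n|^p\le C|w_n|^{\bp}$. Now integrate and use \eqref{scale}.
\end{proof}

\subsection{Proof of compactness results}
By Lemma \ref{split}, it suffices in each case to exclude blow-up.

\smallskip\noindent\textbf{Proof of Theorem \ref{T1}(i):}
Here $\beta<a:=\min\{\kappa,m\}$. Apply Lemma \ref{L1} with $\sigma=1-\frac a2\ge s$ to get $\|w_n\|_2^2+[w_n]_s^2\le C[w_n]_\sigma^2\le C\mu_n^a$. Since $\eps_n\ge0$, Proposition \ref{balance} and \eqref{lower} give $\mu_n^\beta\le C\mu_n^a$. This contradicts $\mu_n\to0$.\qed

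\smallskip\noindent\textbf{Proof of Theorem \ref{T2}(i) and Theorem \ref{T3}:}
Now $\kappa<m$, and by Theorem \ref{T1}(i) we may assume $p\le p_s$. Fix $\sigma\in(0,s)$ with $2-2\sigma<N-2$. By Lemma \ref{L1}, $[W_n]_s+[W_n]_\sigma\le C$. In particular $\|w_n\|_2^2\le C\mu_n^{2-2\sigma}=o(\mu_n^\kappa)$. Since $p_s>\bp$, \eqref{lower} gives
\[
c\le\|W_n\|_{p_s}^{p_s}\le\|W_n\|_{\frac{2N}{N-2s}}^2\|W_n\|_{2^*}^{p_s-2}\le C[W_n]_s^2 .
\]

\noindent\textbf{Case-1:} $p<p_s$. Then $\kappa<\min\{\beta,m\}$, and Proposition \ref{balance} yields
\[
c\,\mu_n^{2-2s}\le2^*-p_n\le C\mu_n^{2-2s}.
\]
So blow-up is impossible when $p_n=2^*$.

\smallskip\noindent\textbf{Case-2:} $p=p_s$. Then $\beta=\kappa$. With $\mathcal Q(W)=[W]_s^2-\frac{2\la}{p_s}\|W\|_{p_s}^{p_s}$, Proposition \ref{balance} reads
\begin{equation}\label{Q}
(1-s)\mathcal Q(W_n)=\frac{m\mathcal E_n}{p_n}\,\eps_n\mu_n^{-\kappa}+o(1).
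\end{equation}
Hence $\eps_n=O(\mu_n^\kappa)$ and $\mu_n^{\eps_n}\to1$. In $\mu_n^{-1}\Om$ we have
\[
-\Delta W_n+\mu_n^\kappa(-\Delta)^sW_n=\mu_n^{m+2}g_n\big(\mu_n^{-m}W_n+v_n(\mu_n\cdot)\big),
\]
and the right side is bounded by $C|W_n|^{\bp}$. Therefore any weak limit $\Psi$ of translates of $W_n$ solves $-\Delta\Psi=|\Psi|^{2^*-2}\Psi$ in the limit of the translated domains and vanishes outside it. That limit is empty, a half-space or $\RN$. In a half-space the only finite-energy solution with zero boundary values is $0$ \cite{EL}. So every nonzero $\Psi$ belongs to $\mathcal Y$ and satisfies $\|\nabla\Psi\|_2^2\ge S^{N/2}$.

Suppose we have found $J\ge0$ mutually diverging sequences $y_n^i$ with $W_n(\cdot+y_n^i)\rightharpoonup\Psi^i\in\mathcal Y$. The remainder $R_n=W_n-\sum_{i\le J}\Psi^i(\cdot-y_n^i)$ is bounded in all the norms of Lemma \ref{L1}. If $\|R_n\|_{p_s}\not\to0$, then $|\{|R_n|>c\}|\ge c$ along a subsequence. By Lieb's lemma \cite{Li}, some translates $R_n(\cdot+y_n^{J+1})$ then have a nonzero weak limit. The points $y_n^{J+1}$ must diverge from the previous ones, so this limit is a further profile of $W_n$. Since $\sum_i\|\nabla\Psi^i\|_2^2\le\limsup\|\nabla W_n\|_2^2$, the process stops with $\|R_n\|_{p_s}\to0$. By \eqref{lower}, $J\ge1$.

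We claim that also
\[
[R_n]_s^2=\frac{c_{N,s}}2\int_{\RN}\|R_n(\cdot+h)-R_n\|_2^2\,|h|^{-N-2s}dh\to0 .
\]
The regions $|h|<\eta$ and $|h|>1/\eta$ contribute at most $C\eta^\kappa\|\nabla R_n\|_2^2+C\eta^{2s-2\sigma}[R_n]_\sigma^2$. For $|h|\le1/\eta$, the difference $R_n(\cdot+h)-R_n$ is bounded in $L^r$ for some $r<2$, by the bound on $\nabla R_n$. It tends to zero in $L^{p_s}$, hence in $L^2$, uniformly in $h$. Letting $n\to\infty$ and then $\eta\to0$ proves the claim. Consequently,
\[
\lim_{n\to\infty}\mathcal Q(W_n)=\sum_{i=1}^J\mathcal Q(\Psi^i)=\frac2{p_s}\sum_{i=1}^J\big(\Lambda(\Psi^i)-\la\big)\|\Psi^i\|_{p_s}^{p_s}.
\]
By \eqref{Q} this sum is nonnegative, which forces $\la\le\la^*$. If $p_n=2^*$ for all $n$, the sum is zero, which forces $\la\in[\la_*,\la^*]$. If $u_n\ge0$, then $W_n\ge-C\mu_n^m$, so each $\Psi^i$ is nonnegative and thus equals some $U_{\mu,\xi}$ \cite{CGS}. As $\Lambda(U_{\mu,\xi})=\la_U$, this forces $\la\le\la_U$. Each conclusion contradicts the corresponding hypothesis.\qed

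\section{Failure of compactness}\label{fail}
\subsection{Variational setting}
Write $\eps=2^*-q$. By Young's inequality,
\begin{equation}\label{young}
I_q\ge I-C\eps\quad\text{on }X_0 .
\end{equation}
A solution of \eqref{Pq} satisfies $I_q(u)\ge(\frac12-\frac1q)\|u\|_q^q$ and $\rho(u)^2=\la\|u\|_p^p+\|u\|_q^q$. So solutions with bounded energy and $q\to2^*$ form an admissible sequence.

If $p=2$, let $H^-$ be the span of the eigenfunctions with eigenvalue at most $\la$. If $p>2$, let $H^-=\{0\}$. In both cases $I_q\le0$ on $H^-$. Define
\[
\mathbb S=\{e\in X_0:\ e\perp H^-,\ \|\nabla e\|_2^2=S^{N/2}\},\qquad\Phi_q(e)=\max_{t\ge0,\ y\in H^-}I_q(te+y).
\]
We use the generalized Nehari reduction of Szulkin and Weth \cite[Chapters 3 and 4]{SW}. For $q<2^*$, the functional $\Phi_q$ is positive and $C^1$ on $\mathbb S$ and satisfies the Palais-Smale condition. If $e$ is a critical point, then the maximizer $te+y$ solves \eqref{Pq}.

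For fixed $e$ the maximum is taken in a finite-dimensional space, and $\Phi_q(e)\to\Phi_{2^*}(e)$ as $q\to2^*$. Put $c_0=\inf_{\mathbb S}\Phi_{2^*}>0$. Then
\begin{equation}\label{nehari}
u\notin H^-,\quad I'(u)=0\text{ on }\R u\oplus H^-\quad\Longrightarrow\quad I(u)=\max_{t\ge0,\,y\in H^-}I(tu+y)\ge c_0 .
\end{equation}
This is elementary for $p>2$. For $p=2$ and $v=tu+y$, it follows from the convexity of $r\mapsto r^{2^*/2}$ and the identity
\[
I(v)-I(u)=\frac12\big(\rho(y)^2-\la\|y\|_2^2\big)+\int_\Om\Big(\frac12|u|^{2^*-2}(v^2-u^2-y^2)-\frac{|v|^{2^*}-|u|^{2^*}}{2^*}\Big).
\]
In particular, every nontrivial solution of $(\mathcal P_{2^*})$ has energy at least $c_0$.

\subsection{A single bubble}\label{one}

\begin{proposition}\label{P1}
Property \eqref{C} fails in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $2<p<p_s$;
\item $p=2$ and $\kappa<N-2$;
\item $p=p_s$, $N\ge6-4s$ and $\la<\la_U$.
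\end{enumerate}
In cases {\rm(a)} and {\rm(c)} it fails along positive solutions.
\end{proposition}
\begin{proof}
\textbf{Step-1:} We show that there are $c,\delta_0>0$ such that
\begin{equation}\label{barrier}
I(u)\ge c_\infty+c[u]_s^2\qquad\text{for }u\in\mathbb S,\ [u]_s\le\delta_0 .
\end{equation}
On $\mathbb S$ we have $I(u)=c_\infty+D(u)+\frac12[u]_s^2-\frac\la p\|u\|_p^p$. H\"older's inequality on $\Om$ and the two Sobolev inequalities give, for $u\in\mathbb S$,
\begin{equation}\label{interp}
\|u\|_t^t\le C\|u\|_{\frac{2N}{N-2s}}^a\|u\|_{2^*}^{t-a}\le C[u]_s^a\qquad\text{if }0<a\le t\text{ and }a\kappa\le2(N-mt).
\end{equation}

In case (a), take $t=p$ and $a=\min\{p,2\beta/\kappa\}>2$. Then \eqref{barrier} follows.

In case (b), use \eqref{spec} to fix $k$ with $\la\|w\|_2^2\le\frac12[w]_s^2$ on $E_k^\perp$. Write $u=\zeta+w$ with $\zeta=P_ku$, so that $\rho(\zeta)+\|\zeta\|_\infty\le C[u]_s$. Since $\zeta\perp H^-$,
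\[
\rho(u)^2-\la\|u\|_2^2\ge c\rho(\zeta)^2+\|\nabla w\|_2^2+\tfrac12[w]_s^2\ge\|\nabla w\|_2^2+c[u]_s^2 .
\]
By convexity and \eqref{interp} with $t=\bp$ and $a=\min\{\bp,(N-2)/\kappa\}>1$,
\[
\|u\|_{2^*}^{2^*}\le\|w\|_{2^*}^{2^*}+2^*\int_\Om|u|^{\bp}|\zeta|\le\|w\|_{2^*}^{2^*}+C[u]_s^{1+a}.
\]
Put $X=\|\nabla w\|_2^2=\rho(u)^2-\rho(\zeta)^2-[w]_s^2=S^{N/2}+O([u]_s^2)$. For small $[u]_s$ we obtain
\[
I(u)\ge\frac X2-\frac1{2^*}\Big(\frac XS\Big)^{2^*/2}+c[u]_s^2\ge c_\infty-C[u]_s^4+c[u]_s^2,
\]
because the function of $X$ has the critical value $c_\infty$ at $X=S^{N/2}$. This gives \eqref{barrier}.

In case (c), suppose that $u_n\in\mathbb S$, $[u_n]_s\to0$ and $I(u_n)\le c_\infty+o([u_n]_s^2)$. Then $D(u_n)\to0$. Decompose $\pm u_n=U_{\mu_n,\xi_n}+\phi_n$ as in \eqref{BE}. After rescaling, Fatou's lemma gives $\liminf\mu_n^{-\kappa}[u_n]_s^2\ge[U]_s^2$. Also $\|u_n\|_p\le\mu_n^{\kappa/p}\|U\|_p+CD(u_n)^{1/2}$. Hence, for fixed $\vartheta\in(\la/\la_U,1)$ and large $n$,
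\[
\frac\la p\|u_n\|_p^p\le\frac\vartheta2[u_n]_s^2+CD(u_n)^{p/2}.
\]
As $p>2$, we get $I(u_n)\ge c_\infty+\frac{1-\vartheta}2[u_n]_s^2$, a contradiction.

\step{2} Cut off a sequence of bubbles concentrating at a point of $\Om$, project it on $(H^-)^\perp$ and normalize. This gives $e_i\in\mathbb S$ with $e_i\rightharpoonup0$ and $D(e_i)\to0$. By the Brezis-Lieb lemma, $\|te_i+y\|_{2^*}\ge c(t+\rho(y))$ for large $i$. So the maximizers defining $\Phi_{2^*}(e_i)$ are bounded. Uniformly for bounded $(t,y)$,
\[
I(te_i+y)\to\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)S^{N/2}+I(y)\le c_\infty .
\]
Thus $\Phi_{2^*}(e_i)\to c_\infty$, while $[e_i]_s\to0$.

Fix $\delta\in(0,\delta_0)$ and let $\mathbb S_\delta=\{e\in\mathbb S:[e]_s\le\delta\}$. By \eqref{young} and \eqref{barrier}, $\Phi_q(e)\ge c_\infty+c[e]_s^2-C\eps$ on $\mathbb S_\delta$. Hence $\inf_{\mathbb S_\delta}\Phi_q\to c_\infty$ as $q\uparrow2^*$, and for $q$ near $2^*$ this infimum is smaller than the infimum over $\{[e]_s=\delta\}$. By Ekeland's principle and the Palais-Smale condition, it is attained at a critical point $e$ of $\Phi_q$. If $p>2$, then $|e|$ is also a minimizer, and it yields a positive solution by \S\ref{known}(b).

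Now let $\delta\to0$ and choose $q$ accordingly. We obtain an admissible sequence $u_n=t_n\tilde e_n+y_n$ with $\tilde e_n\in\mathbb S$, $[\tilde e_n]_s\to0$, $y_n\in H^-$ and $I_{p_n}(u_n)\to c_\infty$. A strong limit of a subsequence would lie in $H^-$ and have energy $c_\infty>0$. This is impossible.
\end{proof}

\subsection{A ground state minus a bubble}\label{two}
In this subsection $N<6-4s$ and $p\le\bp$. Thus $\kappa>m$, $N\le5$ and $\bp>2$. Put $\theta=\la/p$ if $p=\bp$, and $\theta=0$ otherwise.

\begin{lemma}\label{exp}
Let $M,\tau>0$, and let $v,w\in X_0$ satisfy $\|v\|_\infty\le M$ and $\|\nabla w\|_2^2\le4S^{N/2}$. For $q$ near $2^*$,
\[
I_q(v-w)=I(v)-I'(v)w+\frac12\rho(w)^2-\frac1q\|w\|_q^q+\int_\Om\big(v|w|^{\bp-1}w-\theta|w|^{\bp}\big)+\mathcal R,
\]
where $|\mathcal R|\le\tau\|w\|_{\bp}^{\bp}+C_\tau\|w\|_2^2+C\eps$. The constants do not depend on $v,w,q$, and $C$ does not depend on $\tau$.
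\end{lemma}
\begin{proof}
For $|a|\le M$ and $t\in\R$, consider
\[
F_q(a-t)-F_q(a)+f_q(a)t-\tfrac1q|t|^q+a|t|^{q-2}t-\theta|t|^{\bp}.
\]
Uniformly in $a$ and $q$, this is $O(t^2)$ for bounded $t$, because $q-1>2$, and it is $o(|t|^{\bp})$ as $|t|\to\infty$. So its modulus is at most $\tau|t|^{\bp}+C_\tau t^2$. Integrate with $a=v$ and $t=w$. Replacing $I_q(v)-I_q'(v)w$ by $I(v)-I'(v)w$ costs $O(\eps)$. So does replacing $|w|^{q-2}w$ by $|w|^{\bp-1}w$, since $\big||t|^{q-1}-|t|^{\bp}\big|\le C\eps(1+|t|^{2^*})$.
\end{proof}

\begin{proposition}\label{P2}
Let $N<6-4s$. Property \eqref{C} fails in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $2<p<\bp$;
\item $p=2$ and $N=3$;
\item $p=\bp$ and $\la<p\,(\la_1/2^*)^{(N-2)/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that \eqref{C} holds, and set $\ell=c_0+c_\infty$. We shall push a linking family below a level that it must reach.

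\step{1} \emph{The ground states.} Let $K=\{z\in X_0:I'(z)=0,\ I(z)=c_0\}$. By \eqref{young} and the pointwise convergence of $\Phi_q$, we have $\min_{\mathbb S}\Phi_q\to c_0$. Hence \eqref{C} and Lemma \ref{split} show that $K$ is nonempty and compact in $\mathcal C=\{u\in C^1(\overline\Om):u|_{\pa\Om}=0\}$. Put $M=1+\max_K\|z\|_\infty$ and $h=f\circ\chi_M$, a bounded Lipschitz function.

Every $z\in K$ has $\|z\|_\infty>\theta$. Indeed, in case (c) the opposite inequality would give $\la_1\le\la\theta^{p-2}+\theta^{p-1}=2^*\theta^{4/(N-2)}$, against the hypothesis.

Next, uniformly for $z\in K$, $\alpha\in\R$ and $y\in H^-$,
\begin{equation}\label{hess}
I''(z)[\alpha z+y,\alpha z+y]\le-c\,(\alpha^2+\rho(y)^2).
\end{equation}
By compactness it is enough to check strict negativity, which is clear for $p>2$. For $p=2$ the left side equals
\[
\rho(y)^2-\la\|y\|_2^2-\int_\Om|z|^{2^*-2}\big(y^2+(2^*-2)(\alpha z+y)^2\big)\le0 .
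\]
If it vanishes, then $Ly=\la y$ in $\Om$, $\alpha=0$, and $y=0$ on the open set $\{z\ne0\}$. So $(-\Delta)^sy=0$ on that set as well. A function in $H^1(\RN)$ which vanishes together with its fractional Laplacian on a nonempty open set is zero \cite[Theorem 1.2]{GSU}. This proves \eqref{hess}.

\step{2} \emph{$K$ is a cycle modulo $2$.} The maps $u\mapsto f(u)\in L^\infty(\Om)$ and $I$ are real analytic near $K$ in $\mathcal C$. In case (b) they are polynomials. If $p>2$, no $z\in K$ changes sign, since otherwise $[\,|z|\,]_s<[z]_s$ and $\max_tI(t|z|)<c_0$. Thus $|z|\ge c\dist(\cdot,\pa\Om)$, so $\|\varphi/z\|_\infty\le C\|\varphi\|_{\mathcal C}$. Analyticity at $z$ follows by expanding $(1+\varphi/z)^a$ in its binomial series.

Let $\mathcal F(u)=u-L^{-1}f(u)$ and take $k_0$ with $\la_{k_0+1}>\Lip h$. Then $P_{k_0}$ is injective on $K$. For $z\in K$, the operator $P_{k_0}^\perp\mathcal F'(z)$ on $\mathcal C\cap E_{k_0}^\perp$ is an injective compact perturbation of the identity, so it is invertible. By the analytic implicit function theorem, $\{P_{k_0}^\perp\mathcal F=0\}$ is near $z$ an analytic graph over $E_{k_0}$. On this graph $K$ is defined by the analytic equations $P_{k_0}\mathcal F=0$ and $I=c_0$. Hence $K$ is homeomorphic to a compact real analytic subset of $E_{k_0}$.

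Such a set has a finite triangulation \cite{Lo}, and the sum of its simplices of top dimension $j\ge0$ is a cycle modulo $2$ \cite{BH}. Choose $z_0$ in an open $j$-simplex and $\xi_0\in\Om$ with $|z_0(\xi_0)|>\theta$. Since $K=-K$, we may assume
\[
z_0(\xi_0)=\theta+3\tau,\qquad\tau>0 .
\]
Collapsing the complement of that open simplex gives a continuous map $\pi$ from $K$ to the $j$-sphere $\mathbf S^j$. It is a homeomorphism near $z_0$, and $z_0$ is the only preimage of $o:=\pi(z_0)$. Extend $\pi$ continuously to a uniform neighbourhood of $K$ in $L^2(\Om)$.

\step{3} \emph{A gradient bound.} Define the $1$-Lipschitz function
\[
\dd(u)=\inf\big\{\|\nabla(u-z+U_{\mu,\xi})\|_2+\mu:\ z\in K,\ \mu>0,\ \xi\in\RN\big\},\qquad u\in X_0 .
\]
It is positive, because concentrating bubbles have no strong limit. Also $\dist_{L^2}(u,K)\to0$ as $\dd(u)\to0$. By \eqref{C}, there is a small $\delta_0>0$ such that $I_q$ has no critical point in $\{\dd\le\delta_0\}$ for $q\le2^*$ close to $2^*$. For each such $q<2^*$, the Palais-Smale condition bounds $\|I_q'\|$ from below on this set.

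We also need a bound uniform in $q$. For each $\delta\in(0,\delta_0)$ there is $\eta>0$ such that
\begin{equation}\label{grad}
\|I_q'(u)\|\ge\eta\qquad\text{if }\ \delta\le\dd(u)\le\delta_0,\quad I_q(u)\le\ell+\eta,\quad\eps\le\eta .
\end{equation}
Otherwise there are $q_n\to2^*$ and $u_n\rightharpoonup u$ with $\delta\le\dd(u_n)\le\delta_0$, $I_{q_n}'(u_n)\to0$ and $\limsup I_{q_n}(u_n)\le\ell$. Then $u$ solves $(\mathcal P_{2^*})$, and $u\ne0$ as $\delta_0$ is small. Since $\dd(u)>\delta_0$, the difference $r_n=u_n-u$ satisfies $\|\nabla r_n\|_2^2\to X>0$ along a subsequence. As $u$ is bounded, Vitali's theorem gives $\|u_n\|_{q_n}^{q_n}-\|r_n\|_{q_n}^{q_n}\to\|u\|_{2^*}^{2^*}$. Consequently,
\[
X=\lim\|r_n\|_{q_n}^{q_n}\le\liminf\|r_n\|_{2^*}^{2^*}\le(X/S)^{2^*/2},\qquad I(u)+X/N\le\ell .
\]
Since $I(u)\ge c_0$, it follows that $u\in K$, $X=S^{N/2}$ and $\|r_n\|_{2^*}^{2^*}\to S^{N/2}$.

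By \eqref{BE}, $r_n=\pm U_{\mu_n,\xi_n}+o(1)$ in $\DD$. Here $\mu_n\to0$, because $r_n$ is supported in $\overline\Om$ and tends to $0$ in $L^2$. The minus sign gives $\dd(u_n)\to0$, which is false. The plus sign gives $\|(u_n-M)^+\|_{2^*}\to\|U\|_{2^*}$. But $\|(u_n-M)^+\|_{2^*}\le C\dd(u_n)\le C\delta_0$, so this is false too for small $\delta_0$. This proves \eqref{grad}.

\step{4} \emph{The linking set.} By \eqref{spec}, fix $k$ so large that
\begin{equation}\label{kchoice}
(C_\tau+\Lip h)\|w\|_2^2\le\tfrac12[w]_s^2\quad\text{on }E_k^\perp,
\end{equation}
with $C_\tau$ from Lemma \ref{exp}. Step-5 imposes one more lower bound on $k$, which does not depend on the later choices. For $u\in X_0$ put
\[
v(u)=P_ku+P_k^\perp L^{-1}h(u),\qquad w(u)=v(u)-u\in E_k^\perp .
\]
The map $v$ is continuous from $L^2(\Om)$ to $\mathcal C$, and $v(z)=z$ on $K$. Let $\Pi$ be the orthogonal projection onto $H^-$. Writing $v=v(u)$ and $w=w(u)$, define
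\[
\Theta_1(u)=\big(I'(v)v,\ \Pi\nabla I(v),\ S^{N/2}-\|\nabla w\|_2^2\big),\qquad\Theta_2(u)=\int_\Om(x-\xi_0)|w|^{2^*}dx,
\]
and $\Theta=(\pi,\Theta_1,\Theta_2)$. We claim that there are $\delta\in(0,\delta_0/2)$ and $C_1$ such that $\pi$ is defined on $\{\dd\le2\delta\}$ and, for small $\eps>0$,
\begin{equation}\label{low}
\dd(u)\le2\delta,\quad\Theta(u)=(o,0,0)\quad\Longrightarrow\quad I_q(u)\ge\ell+b\,\eps\log\frac1\eps-C_1\eps .
\end{equation}

Consider such $u$ as $\delta\to0$. Since $\pi(u)=o$, we have $u\to z_0$ in $L^2$, so $v\to z_0$ in $\mathcal C$. Hence $\|v\|_\infty\le M$, and $I(v)\ge c_0$ by \eqref{nehari}. Since $w\in E_k^\perp$,
\[
|I'(v)w|=\Big|\int_\Om(h(u)-h(v))w\Big|\le\Lip h\,\|w\|_2^2 .
\]
Put $T=\|w\|_{\bp}^{\bp}$ and $D=D(w)$. The function $w$ approaches a concentrating positive bubble, so $T,D\to0$. Moreover \eqref{BE} holds for $w$ with the plus sign and $\mu\to0$. The condition $\Theta_2(u)=0$ forces $\xi\to\xi_0$. Since $U^{\bp}$ is integrable, $U_{\mu,\xi}^{\bp}$ normalized to unit mass on $\Om$ tends to the Dirac mass at $\xi_0$. For any $\tau'>0$ we also have
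\[
\int_\Om\big||w|^{\bp-1}w-U_{\mu,\xi}^{\bp}\big|\le\tau'\int_\Om U_{\mu,\xi}^{\bp}+C_{\tau'}D^{\bp/2}.
\]
Choosing $\tau'$ and then $\delta$ small, we get $\int_\Om v|w|^{\bp-1}w\ge(\theta+2\tau)T-CD^{\bp/2}$.

Since $q=\eps\bp+(1-\eps)2^*$, H\"older's inequality gives $\frac1q\|w\|_q^q\le T^\eps(b-D)+C\eps$. Insert these estimates and \eqref{kchoice} in Lemma \ref{exp}, and use $\frac12S^{N/2}=c_\infty+b$:
\[
I_q(u)\ge\ell+b(1-T^\eps)+\tau T+DT^\eps-CD^{\bp/2}-C\eps .
\]
If $T^\eps\le\frac12$, the right side exceeds $\ell+b/4$ for small $\delta$ and $\eps$, and \eqref{low} holds. Otherwise $DT^\eps\ge CD^{\bp/2}$ for small $\delta$, because $\bp>2$. The inequality $x^\eps\le1+\eps x$ with $x=\tau T/(b\eps)$ gives $T^\eps\le(b\eps/\tau)^\eps+\tau T/b$. Hence
\[
b(1-T^\eps)+\tau T\ge b\big(1-(b\eps/\tau)^\eps\big)\ge b\,\eps\log\frac1\eps-C\eps,
\]
and \eqref{low} follows. We now fix $\delta$.

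\step{5} \emph{The linking family.} Let $r>0$ be small and $\Gamma>1$ large. Choose a smooth domain $\Om'\Subset\Om$ which contains the ball of radius $\frac12\dist(\xi_0,\pa\Om)$ about $\xi_0$, and such that $|z|\le1/\Gamma$ on $\pa\Om'$ for all $z\in K$. Take $\psi\in C_c^\infty(\Om;[0,1])$ equal to $1$ near $\overline{\Om'}$, and set
\[
\mu^m=\Gamma\eps,\qquad V_\xi=\psi\,U_{\mu,\xi}.
\]
For $\ba=(\alpha,y,t)\in\R\times H^-\times\R$ put $z_\ba=(1+\alpha)z+y$. Let $Q=\{|\ba|\le r\}\times\overline{\Om'}$ and
\[
\gamma:K\times Q\to X_0,\qquad\gamma(z,\ba,\xi)=z_\ba-(1+t)V_\xi .
\]
We fix $r$ first, then $\Gamma$, and finally let $\eps\to0$. For small $r$ and $\eps$ we have $\|z_\ba\|_\infty\le M$ and $\dd(\gamma)\le\delta$, and $\pi$ is defined on the segment from $\gamma$ to $z$.

As $\eps\to0$, $v(\gamma)\to v(z_\ba)$ in $\mathcal C$ uniformly. We have $v(z_\ba)-z_\ba=P_k^\perp L^{-1}(f(z_\ba)-Lz_\ba)$, whose norm in $X_0$ is at most $C\la_{k+1}^{-1/2}|\ba|$ with $C$ independent of $k$. Also $w(\gamma)=(1+t)V_\xi+v(\gamma)-z_\ba$. Therefore, uniformly on $K\times Q$,
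\begin{align*}
\lim_{\eps\to0}\Theta_1(\gamma)\cdot\ba&=I''(z)[\alpha z+y,\alpha z+y]-2S^{N/2}t^2+O\big(\la_{k+1}^{-1/2}|\ba|^2\big)+o(|\ba|^2),\\
\lim_{\eps\to0}\Theta_2(\gamma)&=S^{N/2}(\xi-\xi_0)+O(r).
\end{align*}
By \eqref{hess}, if $k$ was chosen large and $r$ is small, both independently of $\Gamma$, then for small $\eps$
\begin{equation}\label{signs}
\Theta_1(\gamma)\cdot\ba<0\ \text{ if }|\ba|=r,\qquad\Theta_2(\gamma)\cdot(\xi-\xi_0)>0\ \text{ if }\xi\in\pa\Om' .
\end{equation}

We next estimate the energy. Direct computation gives, uniformly in $\xi\in\overline{\Om'}$,
\begin{gather*}
\|\nabla V_\xi\|_2^2=S^{N/2}+O(\mu^{2m}),\qquad\|V_\xi\|_q^q=\mu^{m\eps}\|U\|_q^q+O(\mu^{mq}),\qquad\|V_\xi\|_1=O(\mu^m),\\
\|V_\xi\|_{\bp}^{\bp}\le\|U\|_{\bp}^{\bp}\,\mu^m,\qquad\int_\Om z_\ba V_\xi^{\bp}=\big(\|U\|_{\bp}^{\bp}\,z_\ba(\xi)+o(1)\big)\mu^m .
\end{gather*}
Since $\kappa>m$, we can choose $\sigma\in(s,1)$ with $m<2-2\sigma<N-2$. From $|\nabla V_\xi|\le C\mu^m(\mu+|x-\xi|)^{1-N}$ and \eqref{HLS},
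\[
\|V_\xi\|_2^2+[V_\xi]_s^2\le C[V_\xi]_\sigma^2\le C\mu^{2-2\sigma}=o(\eps).
\]
Moreover, $I(z_\ba)\le c_0-c(\alpha^2+\rho(y)^2)$ by \eqref{hess}, and $|I'(z_\ba)V_\xi|\le C|\ba|\,\|V_\xi\|_1$.

Apply Lemma \ref{exp} with $v=z_\ba$, $w=(1+t)V_\xi$ and $1/\Gamma$ in place of $\tau$. Note that $\mu^{m\eps}=1+\eps\log(\Gamma\eps)+o(\eps)$. The errors of size $O(|\ba|\,\eps|\log\eps|)$ are absorbed by the negative quadratic terms in $\ba$, at a cost $o(\eps)$. We obtain
\begin{equation}\label{up}
I_q(\gamma)\le\ell-c|\ba|^2+b\,\eps\log\frac1{\Gamma\eps}+C_2\,\eps\big(1+\Gamma|z(\xi)|\big)
\end{equation}
for $\eps\le\eps(\Gamma)$, with $C_2$ independent of $\Gamma$. Fix $\Gamma$ with $b\log\Gamma>C_1+2C_2$, and put
\begin{equation}\label{level}
\ell_\eps:=\ell+b\,\eps\log\frac1{\Gamma\eps}+2C_2\eps<\ell+b\,\eps\log\frac1\eps-C_1\eps .
\end{equation}
By \eqref{up}, $\max I_q(\gamma)\le\ell+o(1)$, and $I_q(\gamma)\le\ell_\eps$ on $K\times\pa Q$ for small $\eps$.

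\step{6} \emph{Conclusion.} Starting from each point $\gamma(z,\ba,\xi)$, follow the flow $\dot u=-\nabla I_q(u)/\|I_q'(u)\|^2$ for the time $(I_q(\gamma)-\ell_\eps)^+$, which is $o(1)$ uniformly. By Step-3 the flow exists as long as $\dd\le\delta_0$, and its speed is at most $1/\eta$ where $\delta\le\dd\le\delta_0$. So for small $\eps$ it stays in $\{\dd\le2\delta\}$. This deforms $\gamma$, without moving it on $K\times\pa Q$, into a map $\tilde\gamma$ with $I_q(\tilde\gamma)\le\ell_\eps$. By \eqref{low} and \eqref{level}, $\Theta\circ\tilde\gamma$ omits the value $(o,0,0)$.

On the other hand, consider
\[
\Theta_0(z,\ba,\xi)=(\pi(z),-\ba,\xi-\xi_0).
\]
Join $\Theta\circ\gamma$ to $\Theta_0$ by moving the argument of $\pi$ along the segment from $\gamma$ to $z$, and interpolating linearly in the other two components. By \eqref{signs}, this homotopy omits $(o,0,0)$ on $K\times\pa Q$.

The map $\Theta_0$ takes the value $(o,0,0)$ only at $(z_0,0,\xi_0)$, and it is a homeomorphism near that point. Hence it sends the fundamental class modulo $2$ of $(K\times Q,K\times\pa Q)$, provided by Step-2, to the nonzero local homology class of the target at $(o,0,0)$. By homotopy invariance so does $\Theta\circ\tilde\gamma$. It must therefore take the value $(o,0,0)$, a contradiction.
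\end{proof}

\subsection{Proof of non-compactness results}
It remains to check that the two propositions cover all cases.

\smallskip\noindent\textbf{Proof of Theorem \ref{T1}(ii) and Theorem \ref{T2}(ii),(iii):}
Let $2<p<p_0$. If $N\ge6-4s$, then $p_0=p_s$ and Proposition \ref{P1}(a) applies. If $N<6-4s$, then $p_0=\bp$ and Proposition \ref{P2}(a) applies.

Let $p=2$. Proposition \ref{P1}(b) applies unless $N=3$ and $s\le\frac12$. In that case $N<6-4s$ and Proposition \ref{P2}(b) applies.

Finally, parts (ii) and (iii) of Theorem \ref{T2} are Propositions \ref{P1}(c) and \ref{P2}(c).\qed

\appendix
\section{Norm estimates for entire solutions}\label{app}

\begin{lemma}\label{entire}
Let $N>6-4s$. There is $C=C(N,s)$ such that
\[
C^{-1}\|\Psi\|_{p_s}^{p_s}\le[\Psi]_s^2\le C\|\Psi\|_{p_s}^{p_s}<\infty\qquad\text{for all }\Psi\in\mathcal Y .
\]
\end{lemma}
\begin{proof}
Elliptic regularity for $\Psi$ and its Kelvin transform shows that $\Psi$ is $C^2$ and $O(|x|^{2-N})$ at infinity. Hence $\Psi\in L^{p_s}$.

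\step{1} \emph{Upper bound.} Testing the equation with $\chi_k(\Psi)$ gives $\|\nabla\chi_k(\Psi)\|_2^2=\int|\Psi|^{\bp}\min\{|\Psi|,k\}$. Split $\Psi$ into $\chi_k(\Psi)$ and the remainder. For $h\in\RN$ we get
\[
\|\Psi(\cdot+h)-\Psi\|_2^2\le2|h|^2\int_{\RN}|\Psi|^{\bp}\min\{|\Psi|,k\}+8\int_{\{|\Psi|>k\}}\Psi^2 .
\]
Take $k=|h|^{-m}$ and integrate against $|h|^{-N-2s}dh$. Since $0<\kappa<m$, for $a>0$ we have
\[
a^{\bp}\int_0^\infty r^{\kappa-1}\min\{a,r^{-m}\}\,dr=Ca^{2^*-\kappa/m},\qquad a^2\int_{a^{-1/m}}^\infty r^{-1-2s}\,dr=Ca^{2+2s/m}.
\]
Both exponents equal $p_s$, and the upper bound follows.

\step{2} \emph{Lower bound.} Fix $t\in(\bp,p_s)$ and put
\[
\mathcal G\Psi(x)=\int_{\RN}\frac{(\Psi(x)-\Psi(y))^2}{|x-y|^{N+2s}}dy,\qquad\mathcal M\Psi(x)=\sup_{r>0}\Big(\frac1{|B_r|}\int_{B_r(x)}|\Psi|^t\Big)^{1/t}.
\]
We claim that for every $H>1$ there is $C_H$ such that, for all $\Psi\in\mathcal Y$ and $x\in\RN$,
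\[
\mathcal M\Psi(x)\le H|\Psi(x)|\quad\Longrightarrow\quad|\Psi(x)|^{p_s}\le C_H\,\mathcal G\Psi(x).
\]
Both inequalities are invariant under the translations, dilations and change of sign that preserve $\mathcal Y$. So if the claim fails, there are $\Psi_n\in\mathcal Y$ with $\Psi_n(0)=1$, $\mathcal M\Psi_n(0)\le H$ and $\mathcal G\Psi_n(0)\to0$. Then $\Psi_n\to1$ in $L^2_{\rm loc}$, and $\Psi_n$ is bounded in $L^t_{\rm loc}$. Thus $\Psi_n\to1$ in $L^{\bp}_{\rm loc}$. Passing to the limit in the equation shows that the constant $1$ solves it, which is false.

The claim and the Hardy-Littlewood maximal theorem in $L^{p_s/t}$ give
\[
\|\Psi\|_{p_s}^{p_s}\le C_H\int_{\RN}\mathcal G\Psi+H^{-p_s}\int_{\RN}(\mathcal M\Psi)^{p_s}\le C\,C_H[\Psi]_s^2+CH^{-p_s}\|\Psi\|_{p_s}^{p_s}.
\]
Taking $H$ large finishes the proof.
\end{proof}

\end{document}
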